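\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\BMW}{\mathrm{BMW}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ring}{\mathsf{R}}
\newcommand{\filter}{\mathsf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\title{Links with trivial quantum invariants in type $\mathsf{D}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
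We prove that the Reshetikhin--Turaev invariant of $U_q(\so_{2N})$ does not detect unlinks, for any $N\geq 3$. We construct non-trivial links, with components colored by the vector representation and by a half-spin representation, whose invariant is that of the unlink as a Laurent polynomial in $q$. The same links work for any finite set of values of $N$. The proof builds a tangle which performs addition, and so reduces the question to a problem of Waring type.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}
Reshetikhin and Turaev \cite{RT} attach a Laurent polynomial to a link whose components are colored by representations of a simple Lie algebra. In type $\mathsf{A}$, Murakami, Ohtsuki and Yamada \cite{MOY} compute it from a positive state sum on planar graphs. Bodish, Robert and Wagner \cite{BRW} found such a calculus for $\so_{2N}$. Their strands are colored by the vector and half-spin representations, and a vector strand may cross a strand of either kind.

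A basic question about any link invariant is whether it recognizes trivial links. The Jones polynomial does not: Thistlethwaite \cite{Thi} and Eliahou--Kauffman--Thistlethwaite \cite{EKT} found non-trivial links with the Jones polynomial of an unlink. These examples rest on an identity between $2\times 2$ matrices which is particular to the Kauffman bracket. We know of no published example, with $q$ generic and non-trivial colors, for a simple Lie algebra other than $\mathfrak{sl}_2$.

Two other results are close to ours. Kanenobu \cite{Kan} found infinitely many knots with the same HOMFLY-PT polynomial, using two bands each of which becomes trivial when the other is cut. We use bands of this kind throughout. Such families are typically separated by the Kauffman polynomial, see \cite{Mat}. Ren \cite{Ren} disproved the wrapping number conjecture, by an example in which a coefficient of the Kauffman bracket vanishes although no disc forces it to.

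\subsection{This work}
Let $V$ be the vector representation of $U_q(\so_{2N})$ and let $S$ be a half-spin representation. We write $\RT_N(L)$ for the invariant of a zero-framed link $L$ colored by $V$ and $S$.

\begin{maintheo}[Theorem~\ref{thm:main}]\label{theo:A}
For every $M\geq 3$ there are a colored unlink $U$ and infinitely many pairwise non-isotopic non-trivial colored links $L$, with as many components of each color as $U$, such that
\[
\RT_N(L)=\RT_N(U)\qquad\text{for all } 3\leq N\leq M .
\]
\end{maintheo}

The links have diagrams in which no two spin strands cross, so they are diagrams in the sense of \cite[Section 5]{BRW}. They are obtained by closing up a tangle which the invariant mistakes for a trivial one.

\begin{maintheo}[Theorem~\ref{thm:tangle}]\label{theo:B}
For every $M\geq 3$ there is a colored tangle with four vector ends which, for $3\leq N\leq M$, induces the same intertwiner as the split union of a cup, a cap and an unlink, and which is not isotopic to such a union.
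\end{maintheo}

We do not look for a coincidence among small tangles. A pair of parallel vector strands carries the three summands of $V\otimes V$. A spin circle can filter out one of them, leaving the trivial and the adjoint representations. A suitable tangle with three pairs of ends is then described by one rational function, its \emph{slope}. We construct an operation on such tangles which adds slopes, up to a fixed affine transformation. Iterating it along a binary tree of depth $k$ reduces Theorem~\ref{theo:B} to an equation
\[
\mu_1+\dots+\mu_{2^k}=t_k ,
\]
where the $\mu_i$ range over a multiplicative monoid and $t_k$ has degree $O(k)$. There are exponentially many unknowns and only polynomially many constraints, and we solve the equation for $k$ large.

\begin{rmk}
Our links have many components, and both colors occur. We do not settle the question for knots, or for links colored by $V$ alone, which is the case of the Kauffman polynomial. Nor do we obtain one link which works for all $N$ at once.
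\end{rmk}

\subsection{Results and organization}
Section~\ref{sec:plugs} introduces \emph{plugs}, a class of tangles which contains the filter. Section~\ref{sec:small} constructs plugs which are small at a prescribed value of $q$. Section~\ref{sec:networks} constructs the addition (Proposition~\ref{prop:add}). Section~\ref{sec:sums} contains the arithmetic, and Section~\ref{sec:links} proves the two theorems.

\section{Plugs}\label{sec:plugs}

\begin{conv}
Fix $N\geq 3$. We use the ribbon structure of \cite[Section 6]{BRW}. Put $z=q-q^{-1}$, $[n]=(q^n-q^{-n})/z$ and $a=q^{2N-1}$. The vector and spin circles evaluate to
\[
\delta=[2N-1]+1=[N](q^{N-1}+q^{1-N}),\qquad
\delta_S=\pm\prod_{i=1}^{N-1}(q^i+q^{-i}).
\]
Arcs of tangles are colored by $V$, and closed components by $V$ or $S$. Two spin strands never cross. Tangle diagrams carry the blackboard framing, and we use the same letter for a diagram and its intertwiner. In the weight bases these intertwiners have entries in $\ZZ[q^{\pm1/2}]$.
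\end{conv}

Let $\sigma$ be the crossing of two vector strands and let $e$ be the cup-cap. They satisfy the Kauffman relations
\[
\sigma-\sigma^{-1}=z(1-e),\qquad \sigma e=a^{-1}e,\qquad e^2=\delta e .
\]
We have $V\otimes V=\mathbf{1}\oplus\Lambda\oplus\Sigma$, where $\Lambda$ is the adjoint representation and $\Sigma$ has highest weight $2\epsilon_1$. The crossing acts on these summands by $a^{-1}$, $-q^{-1}$ and $q$. The first two projectors are
\[
P_0=\frac{e}{\delta},\qquad P_\Lambda=\frac{q-\sigma-(q-a^{-1})P_0}{[2]} .
\]

A \emph{leg} of a tangle is a pair of adjacent ends. To \emph{cap} a leg is to join its two ends. A tangle is \emph{trivial} if, up to isotopy and framing, it is a crossingless diagram made of circles and of one cup on each leg. A tangle with one leg is trivial as soon as capping it gives an unlink. A tangle $B$ with two legs is an endomorphism of $V\otimes V$, with eigenvalues $B_0$, $B_\Lambda$ and $B_\Sigma$. They lie in $\ZZ[q^{\pm1/2}]$, because this ring is integrally closed.

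\begin{dfn}
A \emph{plug} is a tangle $B$ with two legs which becomes an unlink when both legs are capped. Its \emph{weight} is $y(B)=B_\Lambda/B_0$.
\end{dfn}

Here $\delta B_0$ is the value of a framed unlink. Hence $y(B)$ is defined, it does not depend on the framing, and it lies in $\ZZ[q^{\pm1/2},\delta^{-1},\delta_S^{-1}]$. Capping one leg of a plug gives a trivial tangle. So plugs are closed under composition, and weights multiply. Deleting a closed component of a plug gives a plug.

\begin{lem}\label{lem:closure}
Let $B$ be a plug with $B_\Sigma=0$ in which the two ends of each leg are joined to each other. Let $L$ be its braid-like closure, and let $U$ be the unlink with the same colors. Then
\[
\RT_N(L)=\bigl(1+y(B)\dim_q\Lambda\bigr)\RT_N(U).
\]
\end{lem}

\begin{proof}
The diagram of $L$ evaluates to $B_0+B_\Lambda\dim_q\Lambda$. Capping both legs of $B$ gives $U$ with one more vector circle. Thus $B_0=a^w\RT_N(U)$, where $w$ is the signed count of self-crossings of the components of $B$. The two arcs of $B$ lie on distinct components of an unlink, so their mutual crossings cancel in sign. Hence $w$ is also the total framing of the diagram of $L$.
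\end{proof}

\begin{exa}\label{exa:plugs}
The cup-cap $e$ is a plug of weight $0$. The crossings $\sigma^{\pm1}$ are plugs of weight $x^{\pm1}$, where
\[
x=-q^{2N-2}.
\]
Two parallel strands encircled by a spin circle also form a plug. On a summand of highest weight $\lambda$, the circle acts by the character of $S$ at $q^{2(\lambda+\rho)}$, up to a fixed sign. For $\lambda_N=0$ this character equals $\prod_{i<N}(q^{\lambda_i+N-i}+q^{-\lambda_i-N+i})$. Taking $\lambda=0$ and $\lambda=\epsilon_1+\epsilon_2$, we find that the weight is $u^{-1}$, where
\[
u=\frac{q^{N-2}+q^{2-N}}{q^N+q^{-N}}=\frac{q^2-x}{1-q^2x}.
\]
We record that
\begin{equation}\label{eq:xu}
1+xu=\frac{1-x^2}{1+q^{2N}},\qquad u+x=q^2(1+xu).
\end{equation}
\end{exa}

\begin{dfn}
The \emph{ring} $\ring$ is the tangle with legs $c,c',f$ on the left of Figure~\ref{fig}. A \emph{lasso} around a strand is obtained from $\ring$ by joining $c'$ to $f$ with a band which runs once around the strand. It has one leg, $c$. The \emph{filter} $\filter$ consists of a planar spin circle with two lassos around disjoint small arcs of it. The legs of $\filter$ are those of the two lassos.
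\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,baseline=0,
  over/.style={preaction={draw,white,line width=5pt}}]
\draw (1.3,-.25)--(-.3,-.25) arc (270:90:.25);
\draw[over] (0,-1.1)--(0,1.1);
\draw[over] (.4,-1.1)--(.4,1.1);
\draw[over] (-.3,.25)--(1.3,.25);
\node at (.2,-1.35) {$c$};
\node at (.2,1.4) {$c'$};
\node at (1.6,0) {$f$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.95,baseline=0,>=stealth,
  n/.style={draw,circle,inner sep=1pt,minimum size=17pt}]
\node[n] (X1) at (-1.7,-.6) {$X_1$};
\node[n] (X2) at (1.7,-.6) {$X_2$};
\node[n] (p1) at (-1.4,.7) {$p_1$};
\node[n] (p2) at (1.4,.7) {$p_2$};
\node[n] (r) at (0,1.3) {$r$};
\node[n] (v) at (0,0) {$\tau$};
\node[n] (D) at (0,-1.3) {$\Delta$};
\draw (X1)--(D)--(X2) (D)--(v) (p1)--(v)--(p2);
\draw[->] (p1)--(X1); \draw[->] (p2)--(X2);
\draw[->] (r)--(p1); \draw[->] (r)--(p2);
\draw[->] (0,2.2) node[right] {$f$}--(r);
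\draw (X1)--(-2.7,-.9) node[left] {$c$};
\draw (X2)--(2.7,-.9) node[right] {$c'$};
\end{tikzpicture}
\caption{Left: the ring $\ring$. Right: the network $G(X_1,X_2)$ of Section~\ref{sec:networks}. Each edge stands for two parallel strands, and an arrow enters a cell through its side leg.}\label{fig}
\end{figure}

Capping $c$ or $c'$ makes $\ring$ trivial. Hence a capped lasso is a split unknot, and $\filter$ is a plug. We write $\kappa=y(\filter)$.

We will expand in $h$, where $q=e^{h/2}$. At $h=0$ we identify $\Lambda$ with $\so_{2N}$. The double braiding of two modules is $1+h\Omega+O(h^2)$, where $\Omega$ is the Casimir tensor.

\begin{lem}\label{lem:filter}
\leavevmode
\begin{enumerate}
\item The projection of $\ring$ to $\Lambda^{\otimes3}$ is non-zero.
\item A lasso around a strand of color $W$ induces a map $\Lambda\otimes W\to W$. Modulo $h^3$, it is a non-zero multiple of $h^2$ times the action of $\so_{2N}$.
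\item We have $\filter_\Sigma=0$ and $\kappa\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Read the projection of $\ring$ as a map $\Lambda\otimes\Lambda\to\Lambda$. It embeds the first factor in $V\otimes V$, double braids one copy of $V$ with the second factor, and caps $V\otimes V$. Without the double braiding the result would be exactly zero, since $\Lambda$ has no invariants. So the leading term comes from $h\Omega$, and it is a non-zero multiple of $h$ times the Lie bracket. This proves (1).

In a lasso, the projector $P_\Lambda$ slides from $c$ along the band to $c'$ and $f$. The lasso is therefore the map $\Lambda\to\Lambda\otimes\Lambda$ given by $\ring$, followed by a double braiding with $W$ and by the pairing on $\Lambda$. Again the result would be zero without the double braiding. Contracting the bracket with $\Omega$ in this way gives (2).

For (3), each lasso of $\filter$ induces a map $\Sigma\otimes S\to S$. This map is zero, because $2\epsilon_1$ is not a weight of $S\otimes S^*$. By (2), the leading term of $\filter_\Lambda$ is a non-zero multiple of $h^4$ times the trace form of $S$.
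\end{proof}

\section{Small plugs}\label{sec:small}

This section uses only vector strands. Its goal is Proposition~\ref{prop:small}.

Let $\BMW_4$ be the Kauffman skein algebra on four strands over $\ZZ[q^{\pm1}]$, with the above values of $a$ and $\delta$. It is a free module, it specializes to the Brauer algebra at $q=1$, and its quotient by the $e_i$ is the Hecke algebra \cite{BW,Mor}. Let $PB_4$ be the pure braid group.

\subsection{Braids at roots of unity}

We recall two facts. First, the Temperley--Lieb algebra $\TL_4$ with loop value $0$ has two simple modules, of dimensions $1$ and $2$, and $e_1=e_3$ on both \cite{RS}. Second, $\BMW_4$ is cellular \cite{Xi}, so every simple module of a specialization is a quotient of a cell module. The cell modules are the Specht modules of the Hecke algebra, one module of dimension $3$ with no through strand, and two modules of dimension $6$ with two through strands. In the last two, a crossing of the through strands is set to $q$ and to $-q^{-1}$ respectively.

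\begin{lem}\label{lem:braid}
Let $I$ be a product of cyclotomic polynomials in $q$. If $N$ is odd, assume that $q^2+1$ does not divide $I$. Then there is $g\in[PB_4,PB_4]$ whose image in $\BMW_4$ is different from $1$ and congruent to $1$ modulo $I$.
\end{lem}

\begin{proof}
Call a subgroup of $PB_4$ \emph{dense} if its image under the generic reduced Burau representation is Zariski dense in $\mathrm{PGL}_3$. This representation factors through $\BMW_4$. The commutator of two dense subgroups is dense.

For $n>0$ even, $\Gamma_n=\langle\sigma_1^n,\sigma_2^n,\sigma_3^n\rangle$ is dense. Indeed, $\sigma_i$ has eigenvalues $q,q,-q^{-1}$, so the closure of $\langle\sigma_i^n\rangle$ is a torus containing $\sigma_i$. The closure of $\Gamma_n$ is thus connected and irreducible, hence equal to $\mathrm{PGL}_3$ or $\mathrm{SO}_3$. The eigenvalues exclude $\mathrm{SO}_3$.

Let $\zeta$ be a root of $I$, and specialize $\BMW_4$ at $q=\zeta$. We claim that for some even $n$ the image of $\Gamma_n$ lies in a subalgebra whose radical contains $\sigma_1^n-\sigma_3^n$.

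Suppose that $\zeta^2\neq-1$. Modulo $e$, the crossing has the distinct eigenvalues $\zeta$ and $-\zeta^{-1}$. So there is an even $n$ with $a^n=1$ and $\sigma^n=1+\gamma e$ for some scalar $\gamma$. Multiplying by $e$ gives $\gamma\delta=0$. If $\gamma=0$, the claim is clear. If $\delta=0$, the $e_i$ generate a quotient of $\TL_4$ with loop value $0$, whose radical contains $e_1-e_3$.

Suppose that $\zeta^2=-1$. Then $N$ is even, $a=\zeta^3$ and $\delta=0$. We check that $\sigma_1=\sigma_3$ on every simple module. The Hecke algebra has two simple modules at $\zeta$, and both come from three strands through $\sigma_3\mapsto\sigma_1$. On the cell module of dimension $3$, $\sigma_1$ and $\sigma_3$ are left and right multiplication by $\sigma$ in the commutative algebra spanned by $1,e,\sigma$. The two cell modules of dimension $6$ coincide at $\zeta$, since $\zeta=-\zeta^{-1}$.

To treat these, note that our parameters lie on the curve $a=q^3$, $\delta=[2]^2$. On this curve the Kauffman polynomial is the square of the Jones polynomial: the rule $\sigma_i\mapsto\sigma_i\otimes\sigma_i$, $e_i\mapsto e_i\otimes e_i$ defines a homomorphism to $\TL_4\otimes\TL_4$, with loop value $-[2]$. Let $W$ be the Burau module of $\TL_4$. For generic $q$, the module $\mathrm{Sym}^2W$ is simple by density, and it is killed by $e_1e_3$ but not by $e_1$. It is therefore a cell module of dimension $6$. By equality of characters, the two have the same composition factors at $\zeta$. There $\sigma_1=\sigma_3$ on the composition factors of $W$, hence on those of $\mathrm{Sym}^2W$. This proves the claim.

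The normal closure of $\sigma_1^n\sigma_3^{-n}$ in $\Gamma_n$ is dense, since $\mathrm{PGL}_3$ is simple. By the claim its image at $\zeta$ is nilpotent. So some term of its lower central series is a dense subgroup which is congruent to $1$ modulo the minimal polynomial of $\zeta$. Finally, if $g\equiv1$ modulo $J$ and $g'\equiv1$ modulo $J'$, then $[g,g']\equiv1$ modulo $JJ'$. Iterated commutators give a dense subgroup of $[PB_4,PB_4]$ which is congruent to $1$ modulo $I$.
\end{proof}

\subsection{From braids to plugs}

Let $g\in PB_4$ and let $i\neq j$ be in $\{1,\dots,4\}$. Draw four concentric vector circles, and insert $g$ on their left and $g^{-1}$ on their right. Attach a lasso to the top of circle $i$ and a lasso to the bottom of circle $j$. Lead their legs outwards, over the other circles. This gives a plug $B^{ij}(g)$, and $B^{ij}(g)_0$ is $\delta^5$ times a power of $a$. For $g=1$ a disc separates the two legs, so $B^{ij}(1)_\Lambda=0$.

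At $h=0$ we use an orthonormal basis of $V$. The rational Brauer algebra then acts faithfully on $V^{\otimes4}$ by real matrices, and reflecting a diagram transposes its matrix.

\begin{lem}\label{lem:nonzero}
Suppose that $g=1+h^k\Theta+O(h^{k+1})$ with $k\geq1$, where $\Theta$ is not scalar and is symmetric or antisymmetric. Then one of the plugs $B^{ij}(g^{\pm1})$ has non-zero weight.
\end{lem}

\begin{proof}
Let $(\xi_\nu)$ be an orthonormal basis of the real antisymmetric matrices, and let $\xi_\nu^{(i)}$ denote the action on the $i$-th factor of $V^{\otimes4}$. By Lemma~\ref{lem:filter}(2),
\[
B^{ij}(g)_\Lambda=\gamma h^4\sum_\nu\tr\bigl(C_\nu\, gD_\nu g^{-1}\bigr),
\]
where $\gamma\neq0$ is a constant, and $C_\nu=\xi^{(i)}_\nu+O(h)$ and $D_\nu=\xi_\nu^{(j)}+O(h)$ do not depend on $g$. We have $\mathrm{Ad}_g+\mathrm{Ad}_g^{-1}-2=h^{2k}\mathrm{ad}_\Theta^2+O(h^{2k+1})$. Since $B^{ij}(1)_\Lambda=0$, the coefficient of $\gamma h^{2k+4}$ in $B^{ij}(g)_\Lambda+B^{ij}(g^{-1})_\Lambda$ is
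\[
\sum_\nu\tr\bigl(\xi_\nu^{(i)}[\Theta,[\Theta,\xi_\nu^{(j)}]]\bigr).
\]
Sum this over $i\neq j$. As $\Theta$ commutes with $\sum_j\xi^{(j)}_\nu$, the result is $\sum_{i,\nu}\tr\bigl([\Theta,\xi_\nu^{(i)}]^2\bigr)$. These commutators are real, and they are all symmetric or all antisymmetric. So the sum vanishes only if they all vanish. Then $\Theta$ would be scalar by Schur's lemma.
\end{proof}

\begin{prop}\label{prop:small}
\leavevmode
\begin{enumerate}
\item For any finite set of roots of unity, there is a plug whose weight is a non-zero element of $\ZZ[q^{\pm1}]$ vanishing on this set.
\item There are finitely many plugs of non-zero weight such that, at each point of the circle $|q|=1$, one of the weights is regular and has modulus less than $1$.
\end{enumerate}
All these plugs can be chosen without spin components.
\end{prop}

\begin{proof}
(1) Let $J$ be the product of the minimal polynomials of the given roots, omitting $q^2+1$ if $N$ is odd. Apply Lemma~\ref{lem:braid} to $I=\delta^5J$, up to a power of $q$. This is allowed because $\delta=2$ at $q^2=-1$ when $N$ is odd. Write $g=1+h^k\Theta+\cdots$ with $\Theta\neq0$. If $\Theta$ is not antisymmetric, multiply $g$ by the braid obtained by reading $g$ backwards. This preserves the congruence and replaces $\Theta$ by $\Theta+\Theta^T$. Since $g$ is a product of commutators, $\Theta$ has trace zero and is not scalar. Lemma~\ref{lem:nonzero} gives a plug $B=B^{ij}(g^{\pm1})$ of non-zero weight. We have $B_\Lambda\equiv B^{ij}(1)_\Lambda=0$ modulo $I$, so $y(B)\in J\,\ZZ[q^{\pm1}]$.

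It remains to see that $y(B)$ vanishes at $q^2=-1$ when $N$ is odd. There the parameters lie on the curve $a=q$, $\delta=2$. Along this curve the Kauffman relations have a model on $\CC v_1\oplus\CC v_{-1}$, given by $\sigma(v_m\otimes v_n)=q^{mn}v_n\otimes v_m$. In this model $1,e,\sigma$ are generically independent, and a tangle is determined by its connectivity, framings and linking numbers. All linking numbers in $B$ vanish. So $B$ is a multiple of $e$ along the whole curve, and $B_\Lambda$ vanishes there.

(2) By compactness it is enough to treat one point $q_0$. If $q_0$ is a root of unity, use (1). Otherwise $\delta(q_0)\neq0$, and $\sigma_1$ is diagonalizable at $q_0$ with eigenvalues of modulus one. Choose $n>0$ such that $\sigma_1^{2n}$ is close to $1$ at $q_0$. Then all the plugs $B^{ij}(\sigma_1^{\pm2n})$ have small weight at $q_0$. We have $\sigma_1^{2n}=1+nh(\sigma_1-e_1)+O(h^2)$, so one of these weights is non-zero by Lemma~\ref{lem:nonzero}.
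\end{proof}

\section{Networks}\label{sec:networks}

From now on, every spin component lies in a subtangle with two legs. Since $1,e,\sigma$ span $\mathrm{End}(V\otimes V)$, all our intertwiners are linear combinations of vector tangles.

\subsection{Cells}
Let $\tau$ be the crossingless tangle with three legs in which any two legs are joined by an arc. Let $\tau_\Lambda$ be its projection to $\Lambda^{\otimes3}$. Modulo the Kauffman relations, tangles with three legs are spanned over $\ZZ[q^{\pm1}]$ by fifteen diagrams, one for each matching of the ends. Seven of them have a cup on a leg. The other eight are $\tau$ with crossings on some legs. Hence the projection of any of our tangles to $\Lambda^{\otimes3}$ is a multiple of $\tau_\Lambda$.

For a plane trivalent graph $\Gamma$, let $\langle\Gamma\rangle$ be the result of placing $\tau$ at each vertex and $P_\Lambda$ on each edge. If $\Gamma$ is closed with $E$ edges, then $2^E\langle\Gamma\rangle$ at $q=1$ is by definition the Penrose polynomial $P(\Gamma,2N)$. By results of Penrose and Jaeger, $P(\Gamma,n)$ counts the admissible valuations of the edges by $n$ colors, and for $n=3$ these are the proper edge colorings \cite{Aig}. In particular $P(\Gamma,2N)\geq P(\Gamma,3)$, and
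\begin{equation}\label{eq:penrose}
\langle\Gamma\rangle\neq0\qquad\text{if $\Gamma$ is $3$-edge-colorable.}
\end{equation}

\begin{dfn}
A \emph{cell} is a tangle with two \emph{through legs} $c,c'$ and a \emph{side leg} $f$, which becomes trivial when either through leg is capped.
\end{dfn}

The ring is a cell. For a cell $X$, apply $P_0$ or $P_\Lambda$ to each of $c,c',f$. If $P_0$ is applied to a through leg, the other legs carry cups. So at most three of the eight projections are non-zero:
\[
X_{000}=\lambda\cdot\mathrm{cup}^{\otimes3},\qquad
X_{\Lambda\Lambda0}=\lambda\,w_0(X)\,P_\Lambda\otimes\mathrm{cup},\qquad
X_{\Lambda\Lambda\Lambda}=\lambda\,w_1(X)\,\tau_\Lambda .
\]
Here $\lambda\neq0$, since capping all legs gives an unlink. This defines $w_0(X)$ and $w_1(X)$. When $w_1(X)\neq0$, the \emph{slope} of $X$ is $s(X)=w_0(X)/w_1(X)$.

We have $w_1(\ring)\neq0$ by Lemma~\ref{lem:filter}. The scalar $w_0(\ring)$ is the eigenvalue on $\Lambda$ of an encircling vector circle. It equals $2N$ at $q=1$, so it is also non-zero. Attaching a plug $B$ to the side leg of $\ring$ gives a cell $\ring_B$ with
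\begin{equation}\label{eq:leaf}
w_0(\ring_B)=w_0(\ring),\qquad w_1(\ring_B)=y(B)\,w_1(\ring).
\end{equation}

\begin{dfn}
A \emph{network} is a tangle obtained from a plane trivalent graph with legs by placing a cell or $\tau$ at each vertex, and a filter on each internal edge.
\end{dfn}

Expanding each filter as $\filter_0(P_0+\kappa P_\Lambda)$ gives a state sum. In a state, each edge is \emph{absent} (projected to $\mathbf 1$) or \emph{present} (projected to $\Lambda$). A state contributes only if it obeys two rules.
\begin{itemize}
\item At a cell, the through legs are both present or both absent. If they are absent, so is the side leg.
\item At a vertex $\tau$, the number of present edges is not $1$.
\end{itemize}
Normalize so that the state with no present edge has coefficient $1$. Then a state contributes $\langle\Gamma\rangle$, where $\Gamma$ is its graph of present edges, times the following factors:
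\begin{itemize}
\item $\kappa/\delta$ for each present internal edge;
\item $w_0(X)$ or $w_1(X)$ for each cell $X$ with two or three present legs;
\item $\delta$ or $\delta^2$ for each vertex $\tau$ with two or three present edges.
\end{itemize}

Put $\cA=\ZZ[q^{\pm2},\delta^{-1},(1+q^2)^{-1}]$. The scalars $w_0(\ring)$ and $w_1(\ring)$ lie in $\cA$. So does the coefficient of $P_\Lambda$ or $\tau_\Lambda$ in $\langle\Gamma\rangle$, when $\Gamma$ has two or three legs. Indeed, skein reduction introduces only the denominators $\delta$ and $[2]$. The results are even in $q$, because the substitution $q\mapsto-q$, $\sigma\mapsto-\sigma$ preserves the Kauffman relations and fixes $P_0$, $P_\Lambda$, $\tau$ and $\ring$.

\subsection{Addition}
Let $\Delta$ be the following triangular network of three rings. At each ring, one through leg is external, and the other is joined to the side leg of the next ring. Capping an external leg makes the adjacent ring trivial. This caps a through leg of the previous ring, and so on around the triangle. Thus $\Delta$ becomes trivial when any leg is capped. In a contributing state, its edges and legs are all present or all absent.

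Given cells $X_1$ and $X_2$, let $G(X_1,X_2)$ be the network on the right of Figure~\ref{fig}, where $p_1$, $p_2$ and $r$ are rings. In words:
\begin{itemize}
\item one through leg of $X_i$ is external, and the other goes to $\Delta$;
\item the through legs of $p_i$ go to the side leg of $X_i$ and to $\tau$;
\item the through legs of $r$ go to the side legs of $p_1$ and $p_2$;
\item the side leg of $r$ is external, and the last leg of $\tau$ goes to $\Delta$.
\end{itemize}

\begin{prop}\label{prop:add}
The network $G=G(X_1,X_2)$ is a cell. There are $b_0,b_1,b_2\in\cA[\kappa]$, independent of $X_1$ and $X_2$, with $b_1,b_2\neq0$ and
\begin{align*}
w_1(G)&=b_2\,w_1(X_1)w_1(X_2),\\
w_0(G)&=b_0\,w_1(X_1)w_1(X_2)+b_1\bigl(w_0(X_1)w_1(X_2)+w_1(X_1)w_0(X_2)\bigr).
\end{align*}
In particular, if $X_1$ and $X_2$ have slopes, then $s(G)=\bigl(b_0+b_1s(X_1)+b_1s(X_2)\bigr)/b_2$.
\end{prop}

\begin{proof}
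Cap $c$. A cap passes through a filter and leaves a split unlink behind. So $X_1$ becomes trivial, then $\Delta$, then $X_2$, then $p_1$ and $p_2$, and then $r$. All legs of $\tau$ are now capped, so it is a split unknot. The same holds for $c'$. Hence $G$ is a cell.

Consider the states with $c$ and $c'$ present. All of $\Delta$ is present, including its edge to $\tau$. Let $f_i$ be the path from $X_i$ through $p_i$ to $\tau$. It is wholly present or wholly absent. By the rule at $\tau$, at least one of $f_1,f_2$ is present. This is why there is no term $w_0(X_1)w_0(X_2)$. The edges at $r$ can be present only if both $f_1$ and $f_2$ are.

If $f$ is present, then every edge is present. This single state gives $b_2$. Closing its graph with one more vertex gives a cube with a truncated vertex, so $b_2\neq0$ by \eqref{eq:penrose}.

If $f$ is absent, there are four states. The two in which $f_1$ and $f_2$ are present give $b_0$. In each of the other two, exactly one $f_i$ is present, and the graph is a tetrahedron $K_4$ with one edge cut open. Both have the coefficient
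\[
b_1=\kappa^8\delta^{-7}\,w_0(\ring)\,w_1(\ring)^3\,\frac{\langle K_4\rangle}{\dim_q\Lambda},
\]
which is non-zero by \eqref{eq:penrose}.
\end{proof}

We also need to turn a cell $X$ into a plug. Form the network with two vertices $X$ and $\ring$, in which a through leg of $X$ is joined to a through leg of $\ring$ and the two side legs are joined. Attach one more filter to an external leg, and call the result $Z(X)$. It is a plug, and it satisfies the hypotheses of Lemma~\ref{lem:closure} because of the last filter. Its two states give
\begin{equation}\label{eq:Z}
y(Z(X))=\alpha\,w_0(X)+\beta\,w_1(X),
\end{equation}
where $\alpha=\kappa^2\delta^{-2}w_0(\ring)\neq0$ and $\beta\in\cA[\kappa]$ do not depend on $X$.

\section{Sums of monomials}\label{sec:sums}

For $P\in\ZZ[T_1,\dots,T_r]$, let $\|P\|$ be the sum of the absolute values of its coefficients. The next proof uses a relation with one dominant coefficient as a carrying rule. Such relations appear in the theory of amoebas \cite{Pur} and in numeration systems \cite{FPS}.

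\begin{lem}\label{lem:waring}
Let $\cR$ be a commutative ring generated by $m_1,\dots,m_r$. Call a product of these elements a monomial. Assume that:
\begin{enumerate}
\item[(a)] $-1$ is a sum of monomials;
\item[(b)] no homomorphism $\cR\to\CC$ sends all the $m_j$ into the closed unit disc;
\item[(c)] for no prime $p$ does a homomorphism $\cR\to\ZZ/p$ send all the $m_j$ to $1$.
\end{enumerate}
Let $t_k=P_k(m_1,\dots,m_r)$, where $\deg P_k=O(k)$ and $\|P_k\|\leq e^{O(k)}$. Then for all large $k$, the element $t_k$ is a sum of exactly $2^k$ monomials.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_l$ generate the ideal of relations among the $m_j$. By (b) they have no common zero in the closed unit polydisc. This polydisc is the spectrum of the Banach algebra of power series with summable coefficients. So $\sum F_iH_i=1$ for some $H_i$ in that algebra. Take real parts of the coefficients, approximate the $H_i$ by rational polynomials, and clear denominators. We obtain an integer $n\geq1$ and an integer polynomial $Q$ with
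\[
Q(m_1,\dots,m_r)=n,\qquad\|Q\|\leq n/2 .
\]

Given an integer polynomial $P$, divide its coefficients by $n$, rounding towards zero. This gives $P=P'+nP''$, where the coefficients of $P'$ are smaller than $n$ in absolute value and $\|P''\|\leq\|P\|/n$. The polynomials $P$ and $P'+QP''$ have the same value in $\cR$. Moreover $\|QP''\|\leq\|P\|/2$ and $\deg QP''\leq\deg P+\deg Q$. Now repeat with $QP''$.

Starting from $P_k$, the process ends after $O(k)$ steps. Each step leaves a polynomial of degree $O(k)$ with bounded coefficients. Hence $t_k$ is a signed sum of $O(k^{r+1})$ monomials. By (a), it is a sum of $O(k^{r+1})$ monomials.

It remains to pad this sum. The lengths of vanishing sums of monomials form an additive semigroup, which is non-empty by (a). Let $d$ be its greatest common divisor. By (a), every element of $\cR$ is a sum of monomials, and the length of such a sum is well defined modulo $d$. This gives a homomorphism $\cR\to\ZZ/d$ sending all $m_j$ to $1$. So $d=1$ by (c), and every large integer is the length of a vanishing sum.
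\end{proof}

We now choose the ring. Take the following finite list of plugs, all of non-zero weight:
\begin{enumerate}
\item the crossings $\sigma^{\pm1}$, the encircled strands of Example~\ref{exa:plugs}, and the filter;
\item a plug given by Proposition~\ref{prop:small}(1) for the non-zero roots of the product $(1-x^2)(1+q^{2N})(1+q^2)\,\delta\,\delta_S$;
\item the plugs of Proposition~\ref{prop:small}(2);
\item the plug $Z(G(\ring_e,\ring))$, whose weight is $\alpha\,b_1w_0(\ring)w_1(\ring)$.
\end{enumerate}
Let $m_1,\dots,m_r$ be the inverses of their weights, and let $\cR\subset\mathbb{Q}(q^{1/2})$ be the ring they generate. Every monomial is the inverse of the weight of a plug.

\begin{prop}\label{prop:ring}
The ring $\cR$ contains $\cA[\kappa]$, and $\alpha$, $b_1$ and $w_0(\ring)$ are units in it. It satisfies the hypotheses of Lemma~\ref{lem:waring}.
\end{prop}

\begin{proof}
The generators include $x^{\pm1}$, $u$ and $\kappa^{-1}$. Since $q^{2N-2}=-x$, the ring $\cR'=\cR[q^{\pm1/2}]$ is integral over $\cR$. So an element of $\cR$ which is a unit in $\cR'$ is a unit in $\cR$.

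Every irreducible factor of the product in (2) divides the weight of the plug (2) in $\ZZ[q^{\pm1}]$, and is therefore a unit in $\cR'$. By \eqref{eq:xu}, $1+xu$ is a unit in $\cR$, and $q^2=(u+x)/(1+xu)$ lies in $\cR$. It follows that $\cA\subset\cR$. Next, $\kappa$ lies in $\ZZ[q^{\pm1/2},\delta^{-1},\delta_S^{-1}]\subset\cR'$. So $\kappa^{-1}$ is a unit in $\cR'$, and $\kappa\in\cR$. The four factors of the weight of the plug (4) now lie in $\cR$, so they are units.

We check the hypotheses. Raising the second identity of \eqref{eq:xu} to the power $N-1$ gives
\[
(1+xu)^{N-1}+x^{-1}(u+x)^{N-1}=0 .
\]
The left side expands as $1$ plus a sum of monomials, which proves (a).

A homomorphism $\cR\to\CC$ extends to $\cR'$, and then sends $q$ to some $q_0$. If $x$ and $x^{-1}$ go into the unit disc, then $|q_0|=1$. One of the plugs (3) then gives a generator of modulus greater than $1$. This proves (b). Finally, (c) holds because $1-x^2$ is a unit in $\cR$.
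\end{proof}

\section{Links with trivial invariants}\label{sec:links}

Given plugs $B^1,\dots,B^{2^k}$, place the cells $\ring_{B^i}$ at the leaves of a full binary tree of depth $k$, and apply $G$ at each inner node. We call the cell at the root a \emph{tree cell}.

\begin{prop}\label{prop:zero}
There is a tree cell $X$ of depth $k\geq1$ such that $y(Z(X))=0$, and in which each $B^i$ is a composite of plugs from the list of Section~\ref{sec:sums}.
\end{prop}

\begin{proof}
Put $\mu_i=y(B^i)^{-1}$ and $\theta=b_2/b_1$. By \eqref{eq:leaf}, the $i$-th leaf has slope $s(\ring)\mu_i$. By Proposition~\ref{prop:add} and induction, $w_1(X)\neq0$ and
\[
\theta^k s(X)=s(\ring)\sum_{i=1}^{2^k}\mu_i+\frac{b_0}{b_1}\sum_{j=0}^{k-1}2^j\theta^{k-1-j}.
\]
By \eqref{eq:Z}, the weight of $Z(X)$ vanishes when $s(X)=-\beta/\alpha$. This is the equation $\sum_i\mu_i=t_k$, where
\[
t_k=-\frac{w_1(\ring)}{w_0(\ring)}\Bigl(\frac{\beta}{\alpha}\,\theta^k+\frac{b_0}{b_1}\sum_{j=0}^{k-1}2^j\theta^{k-1-j}\Bigr).
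\]
By Proposition~\ref{prop:ring}, $\theta$ and the three fractions lie in $\cR$. They do not depend on $k$. Fix polynomials in the $m_j$ which represent them. Then $t_k$ is represented by a polynomial of degree $O(k)$ and of norm at most $e^{O(k)}$. Lemma~\ref{lem:waring} provides the monomials $\mu_i$ for $k$ large.
\end{proof}

We now let $N$ vary. Whether a tangle is a plug or a cell does not depend on $N$.

\begin{thm}\label{thm:tangle}
Let $M\geq3$. There is a plug $Z$ such that $Z=Z_0P_0$ for all $3\leq N\leq M$. Deleting some spin components of $Z$ gives a plug $Z'$ whose weight is non-zero for all large $N$. In particular $Z$ is not a trivial tangle.
\end{thm}

\begin{proof}
For each $n$ with $3\leq n\leq M$, let $X^{(n)}$ be the tree cell given by Proposition~\ref{prop:zero} for $N=n$. Let $Z$ be the composite of the plugs $Z(X^{(n)})$. Then $Z_\Sigma=0$ for every $N$, and $Z_\Lambda=0$ for $3\leq N\leq M$.

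Every plug $B^i$ in these trees has non-zero weight for all large $N$. For the plugs (1) and (4) of the list we proved this for every $N\geq3$. The plugs (2) and (3) have only vector strands. Their weights are thus specializations at $a=q^{2N-1}$ of non-zero rational functions of $a$ and $q$, and each can vanish for only finitely many $N$. Hence, for $N$ large, $w_1$ is non-zero at every node of every tree.

In each tree, choose a leaf, and delete the spin circle from the filter on the edge which joins the side leg of this leaf to $p_1$ or $p_2$. Call the result $Z'$. The deletion turns this filter into $e$, so its edge is absent in every state. By the proof of Proposition~\ref{prop:add}, the parent of the leaf now has $w_1=0$ and $w_0\neq0$. By the formulas of that proposition, the same holds for each further ancestor, up to the root. Equation \eqref{eq:Z} shows that each factor of $Z'$ has non-zero weight.

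If $Z$ were trivial, then $Z'$ would be trivial, and its weight would be zero.
\end{proof}

Since $\delta Z_0$ is the value of an unlink, $Z_0P_0$ is the intertwiner of the trivial tangle with the same components and framings as $Z$. This proves Theorem~\ref{theo:B}. We can now prove Theorem~\ref{theo:A}.

\begin{thm}\label{thm:main}
Let $M\geq3$ and let $Z$ be as in Theorem~\ref{thm:tangle}. For $j\in\ZZ$, let $L_j$ be the closure of $Z\sigma^j$, and let $U$ be the unlink with the same colors. Then $\RT_N(L_j)=\RT_N(U)$ for $3\leq N\leq M$. No $L_j$ is an unlink, and the $L_j$ represent infinitely many isotopy classes.
\end{thm}

\begin{proof}
The plugs $Z\sigma^j$ and $Z'\sigma^j$ have a filter as a factor, so Lemma~\ref{lem:closure} applies to them. The number of components of each color does not depend on $j$. Since $y(Z\sigma^j)=0$ for $3\leq N\leq M$, the first claim follows.

Let $L'_j$ be the closure of $Z'\sigma^j$. It is a sublink of $L_j$. Let $U'$ be the corresponding unlink, and fix $N$ with $y(Z')\neq0$. Then
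\[
\frac{\RT_N(L'_j)}{\RT_N(U')}=1+x^j\,y(Z')\dim_q\Lambda .
\]
These values are pairwise distinct and different from $1$. So $L_j'$ is not an unlink, and neither is $L_j$. A link has only finitely many sublinks, each with finitely many colorings and orientations. Hence each isotopy class contains $L_j$ for only finitely many $j$.
\end{proof}

\begin{thebibliography}{MOY98}
\bibitem[Aig97]{Aig} M. Aigner, \emph{The Penrose polynomial of a plane graph}, Math. Ann. 307 (1997), 173--189.
\bibitem[BRW25]{BRW} E. Bodish, L.-H. Robert and E. Wagner, \emph{MOY calculus in type $\mathsf{D}$}, arXiv preprint, 2025.
\bibitem[BW89]{BW} J. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989), 249--273.
\bibitem[EKT03]{EKT} S. Eliahou, L. Kauffman and M. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology 42 (2003), 155--169.
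\bibitem[FPS11]{FPS} C. Frougny, E. Pelantov\'a and M. Svobodov\'a, \emph{Parallel addition in non-standard numeration systems}, Theoret. Comput. Sci. 412 (2011), 5714--5727.
\bibitem[Kan86]{Kan} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986), 158--162.
\bibitem[Mat26]{Mat} Y. Matsushima, \emph{On infinite knot families with the same HOMFLYPT polynomial}, arXiv:2610.16017.
\bibitem[Mor10]{Mor} H. Morton, \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116.
\bibitem[MOY98]{MOY} H. Murakami, T. Ohtsuki and S. Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. 44 (1998), 325--360.
\bibitem[Pur08]{Pur} K. Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. 141 (2008), 407--445.
\bibitem[Ren26]{Ren} Q. Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.
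\bibitem[RS14]{RS} D. Ridout and Y. Saint-Aubin, \emph{Standard modules, induction and the structure of the Temperley--Lieb algebra}, Adv. Theor. Math. Phys. 18 (2014), 957--1041.
\bibitem[RT90]{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.
\bibitem[Thi01]{Thi} M. Thistlethwaite, \emph{Links with trivial Jones polynomial}, J. Knot Theory Ramifications 10 (2001), 641--643.
\bibitem[Xi00]{Xi} C. Xi, \emph{On the quasi-heredity of Birman--Wenzl algebras}, Adv. Math. 154 (2000), 280--298.
\end{thebibliography}
\end{document}
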